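\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\underline{n}}
\newcommand{\uo}{\underline{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Gradings by arbitrary groups]{Gradings by Arbitrary Abelian Groups on\\ Graded Cartan Type Lie Algebras}
\author{Claude}
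\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isomorphism, in terms of linear algebra data, the gradings by any abelian group on all simple graded Cartan type Lie algebras, restricted or not, over an algebraically closed field of characteristic $p>3$. For the restricted Hamiltonian and contact algebras we obtain explicit invariants and list the fine gradings.
\end{abstract}
\maketitle

\section{Introduction}\label{sI}

Let $F$ be an algebraically closed field of characteristic $p>3$ and let $A$ be a finite-dimensional algebra over $F$. The support of a group grading on a simple Lie algebra generates an abelian group, so all our grading groups are abelian. We write them additively.

\begin{definition}
A \emph{$G$-grading} on $A$ is a vector space decomposition $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subset A_{g+h}$. Two $G$-gradings are \emph{isomorphic} if an automorphism of $A$ maps each component of the first onto the component of the same degree of the second.
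\end{definition}

\begin{definition}
Two gradings are \emph{equivalent} if an automorphism of $A$ maps the nonzero components of one onto those of the other, regardless of degrees. A grading is \emph{fine} if no group grading properly refines it. Its \emph{universal group} is generated by the support, subject to the relations $g+h=k$ for $0\ne A_gA_h\subset A_k$.
\end{definition}

Let $L$ be one of the simple Lie algebras $W(m;\un)$, $S(m;\un)^{(1)}$, $H(m;\un)^{(2)}$, $K(m;\un)^{(1)}$. We say that $L$ has type $X(m;\un)$, where $X=W,S,H,K$. McGraw \cite{McG} proved that if $G$ has no elements of order $p$, then each $G$-grading on $L$ is isomorphic to a standard one. Bahturin and Kochetov \cite{BK} allowed $p$-torsion and classified the gradings on the restricted algebras $W(m;\uo)$, $S(m;\uo)^{(1)}$ and $H(2;\uo)^{(2)}$; see also \cite[Chapter 7]{EK}. They left open the case of $H(2r;\uo)^{(2)}$ with $r>1$. To our knowledge, that case, the contact algebras and the algebras with $\un\neq\uo$ have remained unclassified. We treat all of them.

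\begin{theorem}\label{tM}
Let $L$ be the simple graded Cartan type Lie algebra of type $X(m;\un)$ and let $G$ be any abelian group. The isomorphism classes of $G$-gradings on $L$ are in bijection with the isomorphism classes of $G$-data of type $X(m;\un)$.
\end{theorem}

A $G$-datum (Definition \ref{dData}) is a linear algebra structure on a space of dimension $n_1+\dots+n_m$. For $\un\ne\uo$ one cannot expect to replace the data by a list, because the problem then contains the classification of pairs of matrices up to simultaneous similarity (Example \ref{eWild}). For $\un=\uo$ there is a list. For an elementary $p$-subgroup $P\subset G$, put $P_F=F\otimes_{\Z}P$, and put $[g]=1\otimes g$ if $g\in P$ and $[g]=0$ if $g\in G\setminus P$.

\begin{theorem}\label{tR}
The isomorphism classes of $G$-gradings on $H(2r;\uo)^{(2)}$ correspond bijectively to the quadruples $(P,g_0,\ell,\mu)$, and those on $K(2r+1;\uo)^{(1)}$ to the quadruples $(P,\gamma_0,\ell,\mu)$, where:
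\begin{enumerate}
\item $P\cong\Z_p^s$ is a subgroup of $G$, $s\ge0$;
\item in type $H$, $g_0\in G$, we set $\gamma_0=g_0+P$, and $\ell$ is a subspace of dimension at most $1$ in $[g_0]\wedge P_F\subset\Lambda^2P_F$;
\item in type $K$, $\gamma_0\in G/P$, and $\ell$ is a subspace of dimension at most $1$ in $P_F$, with $\ell=0$ if $\gamma_0\ne0$;
\item $\mu:G/P\to\Z_{\ge0}$ has sum $2r$, satisfies $\mu(\gamma)=\mu(\gamma_0-\gamma)$, and takes an even value at $\gamma$ whenever $2\gamma=\gamma_0$;
\item $\mu(0)\ge s$ if $\gamma_0\ne0$, and $\mu(0)\ge2(s-\dim\ell)$ if $\gamma_0=0$.
\end{enumerate}
\end{theorem}

The invariant $\ell$ varies continuously. As a result, these algebras, apart from $H(2;\uo)^{(2)}$, have infinitely many inequivalent fine gradings, which we list in Corollary \ref{cFine}. We also recover McGraw's theorem for $p>3$, together with its converse (Corollary \ref{cStd}). Characteristic $3$, which is allowed in \cite{McG}, is not treated here.

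As in \cite{BK}, we first move the problem to the divided power algebra by means of automorphism group schemes. We then regard $W(m;\un)$ as the annihilator of a space of closed $1$-forms on a truncated polynomial algebra. The description of $W(m;\un)$ as a distribution, and its link with semilinear algebra, are due to Kuznetsov \cite{Ku}. Finally, a graded version of Moser's argument \cite{Mo} shows that a grading is determined by first order information at the origin. Normal forms in the absence of a grading were obtained by Skryabin \cite{Sk2}.

\section{Cartan Type Lie Algebras and Their Grading Data}\label{sD}

We use the notation of \cite{St}. Let $O=O(m;\un)$ be the divided power algebra with basis $x^{(a)}$, $0\le a_i<p^{n_i}$. Let $\m$ be its maximal ideal and $f(0)$ the constant term of $f\in O$. The algebra $O$ is the truncated polynomial algebra in the $|\un|=n_1+\dots+n_m$ variables
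$$z_{ik}=x_i^{(p^k)},\qquad 1\le i\le m,\quad 0\le k<n_i,\qquad z_{ik}^p=0.$$
The Witt algebra is $W=W(m;\un)=\bigoplus_iO\partial_i\subset\Der O$. We write $\Omega_W$ for its de Rham complex, the exterior algebra of $\Hom_O(W,O)$.

If $m=2r$ or $2r+1$, put $i'=i+r$, $\sigma(i)=1$ for $i\le r$, and $i'=i-r$, $\sigma(i)=-1$ for $r<i\le2r$. Consider the following elements of $\Omega_W$:
$$\omega_S=dx_1\wedge\dots\wedge dx_m,\qquad \omega_H=\sum_{i=1}^rdx_i\wedge dx_{i'},\qquad \omega_K=dx_m+\sum_{i=1}^{2r}\sigma(i)x_i\,dx_{i'}.$$
The algebras $S(m;\un)$, $m\ge3$, and $H(2r;\un)$ are the annihilators of $\omega_S$ and $\omega_H$ in $W$. The algebra $K(2r+1;\un)$ is the stabilizer of $O\omega_K$. In each case $L$ is the last term of the derived series, and we write $\omega$ for $\omega_X$. The \emph{canonical} $\Z$-grading gives each $x_i$ degree $1$, except that $x_m$ has degree $2$ in type $K$.

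\begin{definition}
A $G$-grading on $L$ is \emph{standard} if it is induced by a grading $\deg x^{(a)}=\sum a_ig_i$ on $O$. Here $g_i+g_{i'}$ must be independent of $i$ in type $H$, and equal to $g_m$ in type $K$.
\end{definition}

Let $O_i\subset O$ be the span of the divided powers of $x_i$. For $f\in O_i$ write $f'=\partial_if$.

\begin{lemma}\label{lEmb}
There are linear maps $\xi_i:O_i\to L$ with the following properties.
\begin{enumerate}
\item $[\xi_i(f),\xi_i(g)]=\xi_i(fg'-gf')$, and $\xi_i(f)$ acts on $O_i$ as $f\partial_i$.
\item $\xi_i(f)\in\m^2W$ if $f\in(\m\cap O_i)^2$.
\item The elements $D_i=\xi_i(1)$ form an $O$-basis of $W$, and the coefficient of $D_i$ in $\xi_i(f)$ is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type $W$ take $\xi_i(f)=f\partial_i$. In types $S$ and $H$ take $f\partial_i-f'x_j\partial_j$, with a fixed $j\neq i$ in type $S$ and $j=i'$ in type $H$. In type $K$ take
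\begin{align*}
\xi_i(f)&=f\partial_i-f'x_{i'}\partial_{i'}-\sigma(i)(f-x_if')x_{i'}\partial_m\qquad(i\le2r),\\
\xi_m(f)&=f\partial_m+\tfrac12f'\textstyle\sum_{j\le2r}x_j\partial_j=fD_m+\tfrac12f'\sum_{j\le2r}x_jD_j.
\end{align*}
The first of these kills $x_{i'}dx_i$ and $x_m+\sigma(i)x_ix_{i'}$, hence also $\omega_K$. The second multiplies $\omega_K$ by $f'$. Properties (1)--(3) follow from the formulas. The image of $\xi_i$ is a copy of the perfect algebra $W(1;n_i)$ in $X(m;\un)$, so it lies in $L$.
\end{proof}

We now define the data. Let $E=\m/\m^2$, and let $e_{ik}\in E$ be the class of $z_{ik}$. Put $E'=\Span\{e_{ik}\mid k\le n_i-2\}$ and define an injective semilinear map
$$\varphi:E'\to E,\qquad \varphi\Big(\sum\lambda_{ik}e_{ik}\Big)=\sum\lambda_{ik}^pe_{i,k+1}.$$
The images $v_i$ of the $e_{i0}$ form a basis of $V=E/\varphi(E')$. Put $w_S=v_1\wedge\dots\wedge v_m$ and $w_H=\sum_{i\le r}v_i\wedge v_{i'}$.

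\begin{definition}
A \emph{$G$-frame} consists of a finite elementary $p$-subgroup $P\subset G$, a vector space grading $E=\bigoplus_{\gamma\in G/P}E_\gamma$, and a surjective linear map $\pi:E\to P_F$ which vanishes on $E_\gamma$ for all $\gamma\ne0$.
\end{definition}

Given a frame, extend the grading and $\pi$ to the exterior algebra $\Lambda E$. Write $\bar g=g+P$, and define $\Fr(\lambda\otimes h)=\lambda^p\otimes h$ on $P_F$. Multiplication by $p$ is a well defined map $G/P\to G$. For $g\in G$ put
\begin{align*}
E^{(g)}&=\textstyle\bigoplus_{p\gamma=g}E_\gamma,\qquad E'_g=E'\cap E^{(g)},\qquad T_g=\varphi(E'_g),\\
Z_g&=\{(a,c)\in E_{\bar g}\times E^{(g)}\mid \pi(a)-\Fr\pi(c)\in F[g]\},\\
A^k_g&=\{(a,b)\in(\Lambda^kE)_{\bar g}\times(\Lambda^{k+1}E)_{\bar g}\mid\pi(b)=[g]\wedge\pi(a)\},\\
B^{k+1}_g&=\{b\in(\Lambda^{k+1}E)_{\bar g}\mid\pi(b)\in[g]\wedge\Lambda^kP_F\}.
\end{align*}
Here $F[g]$ is the span of the vector $[g]$. Note that $B^{k+1}_g$ is the second projection of $A^k_g$. For a scalar $c$ and a vector $e$ we write $(c,e)\cdot(a,b)=(ca,\,cb+e\wedge a)$.

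\begin{definition}\label{dData}
A \emph{$G$-datum of type $W(m;\un)$} is a $G$-frame such that
$$E'=\bigoplus_{g\in G}E'_g\qquad\text{and}\qquad(\varphi(c),c)\in Z_g\quad\text{for all }g\in G,\ c\in E'_g.$$
A \emph{$G$-datum} of any other type is such a frame together with a \emph{class}, defined as follows.

\emph{Types $S$ and $H$.} Let $k=m$ and $k=2$, respectively. Consider the pairs $(g_0,b)$ such that $g_0\in G$, $b\in B^k_{g_0}$, and the image of $b$ in $\Lambda^kV$ lies in $F^\times w_X$. A class is such a pair, with $b$ taken up to a nonzero scalar and modulo
$$I_{g_0}=\sum_{h\in G}T_h\wedge B^{k-1}_{g_0-h}.$$

\emph{Type $K$.} Consider the triples $(g_0,a,b)$ such that $g_0\in G$, $(a,b)\in A^1_{g_0}$, and the image of $(a,b)$ in $V\times\Lambda^2V$ lies in $(F^\times\times V)\cdot(v_m,2w_H)$. A class is such a triple, taken up to two operations. The first multiplies $(a,b)$ by some $(c,e)\in A^0_h$ with $c\ne0$ and replaces $g_0$ by $g_0+h$. The second adds to $(a,b)$ an element of the space
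$$I_{g_0}=\sum_{h\in G}\Span\big(A^0_{g_0-h}\cdot(T_h\times0)\big).$$

Two data are \emph{isomorphic} if they have the same $P$ and some linear automorphism of $E$, preserving $E'$ and commuting with $\varphi$, carries the grading, the map $\pi$ and the class of one to those of the other.
\end{definition}

\section{The automorphism group schemes of simple graded\\ Cartan type Lie algebras}\label{sA}

We start from the known automorphisms and derivations of $L$. Put $CX=X(m;\un)$ for $X=W,K$, and $CX=\{D\in W\mid D\omega\in F\omega\}$ for $X=S,H$.

\begin{theorem}[{\cite[Theorems 7.3.2 and 7.1.2]{St}}]\label{tSt}
\leavevmode
\begin{enumerate}
\item Every automorphism of $L$ is conjugation by an automorphism $\psi$ of $O$ which normalizes $W$ and satisfies $\psi\omega\in F^\times\omega$ in types $S,H$, and $\psi\omega\in O^\times\omega$ in type $K$.
\item Every derivation of $L$ is $\ad D$ for some $D$ in
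$$\DD=CX\oplus\Span\{\partial_i^{p^k}\mid 1\le i\le m,\ 0<k<n_i\}\subset\Der O.$$
\end{enumerate}
\end{theorem}

Conversely, all these $\psi$ and $D$ normalize $L$. Write $\DD=\DD^-\oplus\DD^+$ for the parts of negative and of nonnegative canonical degree. Then $\DD^+\subset\m W$. The space $\DD^-$ has basis $D_i^{p^k}$, $0\le k<n_i$, and $D_i^{p^k}(z_{jl})(0)=\delta_{ij}\delta_{kl}$.

Let $\NN\subset\AAut(O)$ be the scheme-theoretic stabilizer of the subspace $L\subset\Der O$. The next theorem is due to Waterhouse \cite{Wa2} in type $W$, and is proved in \cite{BK} for the restricted algebras of types $S$ and $H$. See also Skryabin's work \cite{Sk1} on forms of Cartan type algebras. We claim no novelty for the statement, but we include a proof that covers all types at once.

\begin{theorem}\label{tAut}
The morphism $\Ad:\NN\to\AAut(L)$ is an isomorphism of group schemes.
\end{theorem}

\begin{proof}
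Suppose $\psi\in\NN(R)$ centralizes $L$. Then it fixes the coefficients of each element of $L$ with respect to $D_1,\dots,D_m$. By Lemma \ref{lEmb}(3) it fixes every $O_i$, so $\psi=1$. Hence $\Ad$ is a closed embedding. By Theorem \ref{tSt} it is bijective on $F$-points, and it identifies the restricted Lie algebra $\Lie\NN=\DD$ with $\Der L$. In particular, its image contains the first Frobenius kernel of $\AAut(L)$.

It suffices to prove surjectivity on $R$-points for finite-dimensional local algebras $R$. Let $\Phi\in\AAut(L)(R)$. We may assume that $\Phi\equiv1$ modulo the maximal ideal of $R$. Block Gaussian elimination gives $\Phi=\Phi_-\Phi_+$, where both factors are congruent to $1$, the components of $\Phi_--1$ have negative degree, and those of $\Phi_+$ have nonnegative degree. Let $\beta$ be the bracket of $L$, a tensor of degree $0$. Then $\Phi_+\beta=\Phi_-^{-1}\beta$. The left side has no components of negative degree, while the right side is $\beta$ plus such components. So both sides equal $\beta$, and $\Phi_\pm$ are automorphisms. We treat them in turn.

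\smallskip
\emph{The factor $\Phi_+$.} Let $u$ be the restricted enveloping algebra of $\DD$. For $f\in O$ define $\lambda_f\in u^*$ by $\lambda_f(w)=(wf)(0)$. Then $f\mapsto\lambda_f$ is an algebra homomorphism $O\to(u/\DD^+u)^*$, and $\lambda_{Df}(w)=\lambda_f(wD)$ for $D\in\DD$. Its kernel is a proper ideal which is stable under $OL=W$, so it is zero. Both algebras have dimension $p^{|\un|}$, so this is an isomorphism.

Conjugation by $\Phi_+$ is an automorphism of the restricted Lie algebra $\DD\otimes R=\Der_R(L\otimes R)$. It extends $\Phi_+$ and preserves $\DD^+\otimes R$. It therefore extends to a Hopf automorphism $\Phi_+$ of $u\otimes R$. The map $\psi:\lambda\mapsto\lambda\circ\Phi_+^{-1}$ is then an automorphism of $O\otimes R$ with $\psi D\psi^{-1}=\Phi_+(D)$.

\smallskip
\emph{The factor $\Phi_-$.} Let $\mathbf U\subset\AAut(L)$ be the subgroup scheme of automorphisms which differ from $1$ by terms of negative degree. Then $\Phi_-$ lies in some Frobenius kernel of $\mathbf U$. By \cite[Section 14.4]{Wa1}, the coordinate ring of this kernel has the form $F[t_1,\dots,t_l]/(t_1^{p^{e_1}},\dots,t_l^{p^{e_l}})$. If all $e_j$ equal $1$, then $\Phi_-$ lies in the first Frobenius kernel and we are done.

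Otherwise, over $R'=F[t]/(t^{p+1})$ there is an automorphism $\Phi'\equiv1+t\ad D\pmod{t^2}$ with $0\neq D\in\DD^-$. We show that this is impossible. Modulo $t^p$, the automorphism $\Phi'$ lies in the first Frobenius kernel. So it is induced by an automorphism $\psi$ of $O\otimes F[t]/(t^p)$ with $\psi\equiv1+tD\pmod{t^2}$. Let $\tilde O$ be the polynomial ring in the $z_{jl}$. Lift $\psi$ to an automorphism $\Psi$ of $\tilde O\otimes R'$ with $\Psi\equiv1\pmod t$.

Choose $z=z_{ik}$ with $D(z)(0)\ne0$. Put $x=z_{i0}$, $f_1=z^2$, $f_2=xz^{p-2}$ and $Y_j=\xi_i(f_j)\in\m^2W$. Lift $\partial_i$ to $F[z_{i0},\dots,z_{i,n_i-1}]$ by
$$\tilde\partial z_{il}=(-1)^l(z_{i0}\cdots z_{i,l-1})^{p-1}.$$
Lift $Y_j$ to a derivation $\tilde Y_j$ of $\tilde O$ which acts on this subring as $f_j\tilde\partial$. Then
$$q:=[\tilde Y_1,\tilde Y_2](x)=f_1\tilde\partial f_2-f_2\tilde\partial f_1=z^p-4xz^{p-1}\tilde\partial z.$$
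If $k=0$, then $q=-3z^p$. If $k>0$, then $q=z^p+x^pq_1$ with $q_1(0)=0$. In both cases $q$ vanishes in $O$, so $[Y_1,Y_2]=0$ by Lemma \ref{lEmb}(1). In both cases, moreover, $\Psi(q)(0)$ is a nonzero scalar multiple of $t^pD(z)(0)^p$.

Every $R'$-derivation of $\tilde O\otimes R'$ descends to $O\otimes R'$. The derivation $\Psi\tilde Y_j\Psi^{-1}$ descends to $\Phi'(Y_j)+t^pC_j$ for some $C_j\in\Der O$. Hence $\Psi[\tilde Y_1,\tilde Y_2]\Psi^{-1}$ descends to $t^p([Y_1,C_2]+[C_1,Y_2])$. This derivation takes values in $\m\otimes R'$, because $Y_j(O)\subset\m^2$. Applying it to the image of $\Psi(x)$ gives $\Psi(q)(0)=0$, a contradiction.
\end{proof}

Call a grading on $O$ \emph{admissible} if $W$ is a graded subspace of $\Der O$ and, in addition, $\omega$ is homogeneous in types $S,H$, and $O\omega$ is graded in type $K$.

\begin{corollary}\label{cAdm}
Each admissible $G$-grading on $O$ induces a $G$-grading on $L$, and every $G$-grading on $L$ is induced by exactly one of them. Two gradings on $L$ are isomorphic if and only if the gradings on $O$ are conjugate under $\NN(F)$.
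\end{corollary}

\begin{proof}
A $G$-grading is a morphism from the Cartier dual of $G$ to the automorphism group scheme \cite[Section 1.4]{EK}. By Theorem \ref{tAut}, we need only show that a grading on $O$ is admissible if and only if $L\subset\Der O$ is graded. If it is admissible, then $X(m;\un)$ and its derived algebras are graded.

Suppose $L$ is graded. Then so is $W=OL$. In types $S$ and $H$, an $L$-invariant form has constant coefficients and is invariant under $\mathfrak{sl}_m$ or $\mathfrak{sp}_m$, respectively. So $F\omega$ is the space of $L$-invariants in $\Omega^m_W$ or $\Omega^2_W$, and it is graded.

In type $K$ let $\Delta=\ker\omega\subset W$. Let $\mathfrak g$ be the space of operators $\sum f_j\ad Y_j$ on $W$, where $f_j\in O$, $Y_j\in L$ and $\sum f_jY_j=0$. This is a graded space of $O$-linear operators preserving $\Delta$. Since $W/\Delta$ is free of rank $1$, we have $[\mathfrak g,\mathfrak g]W\subset\Delta$. If $Y=\sum f_jD_j\in L$ has canonical degree $0$, then $\ad Y-\sum f_j\ad D_j\in\mathfrak g$ acts on $W/\m W$ as $\ad Y$. These $Y$ include the perfect algebra $\mathfrak{sp}_{2r}$, for which $\Delta/\m\Delta$ is the natural module. By Nakayama's lemma, $[\mathfrak g,\mathfrak g]W=\Delta$. So $\Delta$ and its annihilator $O\omega$ are graded.
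\end{proof}

\section{Gradings by arbitrary groups}\label{sC}

\subsection{Frames and homogeneous forms}

The generators in the following lemma come from the description of gradings on truncated polynomial algebras in \cite{BK}.

\begin{lemma}\label{lFrame}
Every $G$-grading on $O$ canonically determines a $G$-frame, and every frame occurs. If a linear automorphism $\tau$ of $E$ carries the frame of $\Gamma$ to the frame of $\Gamma'$, then $\tau$ is induced by a graded isomorphism $(O,\Gamma)\to(O,\Gamma')$.
\end{lemma}

\begin{proof}
Let $P$ be the group of degrees of homogeneous units. It is finite, and $pP=0$ because $f^p=f(0)^p$ for all $f\in O$. Choose a basis $h_1,\dots,h_s$ of $P$ and elements $u_i\in O_{h_i}$ with $u_i(0)=1$. Their monomials $u^h$, $h\in P$, span a copy of the group algebra $FP$. We have $O=FP\oplus J$, where $J$ is the graded ideal $\bigoplus_g(O_g\cap\m)$.

It follows that $\m$ and $E$ are graded by $G/P$. Also, $E$ is the direct sum of $J/\m J$ and the space with basis the classes of the $u_i-1$. Let $\pi$ kill $J/\m J$ and send the class of $u^h-1$ to $[h]$. This does not depend on the choices, since $u^h$ is unique modulo $J$. We have defined the frame.

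Choose homogeneous $y_j\in J$ whose classes form a basis of $\ker\pi$. Comparing dimensions gives
\begin{equation}\label{eGen}
O=FP\otimes F[y_1,\dots,y_{|\un|-s}]/(y_1^p,\dots,y_{|\un|-s}^p),\qquad J=(y_1,\dots,y_{|\un|-s}).
\end{equation}
Each element of $E_{\bar g}\cap\ker\pi$ is the class of an element of $J_g$, since we may multiply the $y_j$ by the $u^h$. Hence we can choose generators $u_i',y_j'$ for $\Gamma'$, of the same degrees as $u_i,y_j$, so that $\tau$ maps the classes of $u_i-1,y_j$ to those of $u_i'-1,y_j'$. Then $u_i\mapsto u'_i$, $y_j\mapsto y'_j$ is the required isomorphism.

Finally, given a frame, choose preimages of the $[h_i]$ in $E_0$ and a homogeneous basis of $\ker\pi$. Lift them to elements $u_i-1$, $y_j$ of $\m$. Give $u_i$ degree $h_i$, and give $y_j$ any degree in the prescribed coset of $P$.
\end{proof}

Let $\Omega$ be the full de Rham complex of $O$, the exterior algebra of the free module $\Omega^1=\Hom_O(\Der O,O)$ with basis $dz_{ik}$. A form $\beta\in\Omega^k$ has a \emph{value} $\beta(0)\in\Omega^k/\m\Omega^k=\Lambda^kE$ and a \emph{jet}
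$$j(\beta)=\big(\beta(0),(d\beta)(0)\big).$$
Note that $j(f\beta)=j(f)\cdot j(\beta)$ for $f\in O$.

The inverse Cartier map sends $f\in O$ to the class of $f^{p-1}df$ in $H^1(\Omega)$. It is additive and semilinear, and it vanishes on $F+\m^2$. By the K\"unneth formula, the classes of $z_{ik}^{p-1}dz_{ik}$ form a basis of $H^1(\Omega)$. So there is a canonical $p^{-1}$-semilinear map $\kappa$ from the closed $1$-forms onto $E$, with kernel $dO$, such that
$$\kappa(f^{p-1}df)=(df)(0).$$

\begin{lemma}\label{lJet}
For any $G$-grading on $O$ and any $g\in G$, the following hold.
\begin{enumerate}
\item $j(\Omega^k_g)=A^k_g$. Hence the values of the exact forms in $\Omega_g^{k+1}$ make up $B_g^{k+1}$.
\item The kernel of $j$ on $\Omega^k_g$ is $(J^2\Omega^k)_g+d(J^2\Omega^{k-1})_g$.
\item The exact forms in $\Omega^{k+1}_g$ with value $0$ make up $d(J^2\Omega^k)_g$.
\item The pairs $(\theta(0),\kappa\theta)$, for closed $\theta\in\Omega^1_g$, make up $Z_g$.
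\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eGen}. The forms $\eta_i=u_i^{-1}du_i$ are closed of degree $0$, and $\pi(\eta_i(0))=[h_i]$. The complex $\Omega$ has a homogeneous basis $u^hy^\nu\zeta$, where $\zeta$ runs over the exterior monomials in the $\eta_i$ and $dy_j$. In a form of degree $g$, at most one $h$ occurs for each pair $(\nu,\zeta)$.

(1) Setting all $y_j$ and $dy_j$ equal to zero commutes with $d$ and induces $\pi$ on values. It takes $\beta\in\Omega_g^k$ to $u^g$ times a constant form in the $\eta_i$, or to $0$ if $g\notin P$. Hence $j(\beta)\in A^k_g$.

Conversely, let $(a,b)\in A^k_g$. After subtracting jets of forms $u^h\zeta$ of degree $g$, we may assume $a=0$. Then $\pi(b)=0$, so each monomial of $b$ involves some $dy_j(0)$. Thus $(0,b)$ is a combination of jets of forms $u^hy_j\zeta$ of degree $g$.

(2) The displayed forms have zero jet. Conversely, let $j(\beta)=0$. Write $\beta=\beta_0+\beta_1+\cdots$ according to the polynomial degree $|\nu|$, and write $d=d_u+d_y$. As $\beta$ is homogeneous, $\beta(0)=0$ forces $\beta_0=0$. In the same way, $(d\beta)(0)=0$ forces $d_y\beta_1=0$. The cohomology of $d_y$ is concentrated in polynomial degrees divisible by $p-1$. So $\beta_1=d_y\rho$, where $\rho$ has polynomial degree $2$ and $G$-degree $g$. Then $\beta-d\rho\in J^2\Omega^k$.

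(3) Let $\beta\in\Omega^k_g$ have jet $(a,0)$. By (2), it suffices to find a closed form of degree $g$ with value $a$ and subtract it from $\beta$. Write $a=a'+a''$, where $a'$ involves only the $\eta_i(0)$ and $\pi(a'')=0$. If $a'\neq0$, then $g\in P$, and $u^g$ times the corresponding constant form in the $\eta_i$ is closed because $[g]\wedge\pi(a')=0$. The element $a''$ is the value of a combination of closed forms $d(u^hy_j)\wedge\zeta$ of degree $g$.

(4) We have $\kappa(\eta_i)=\eta_i(0)$ and $\kappa(y_j^{p-1}dy_j)=dy_j(0)$, so these forms give a homogeneous basis of $H^1(\Omega)$. By (1), the exact forms of degree $g$ contribute the pairs $(a,0)$ with $a\in E_{\bar g}$ and $\pi(a)\in F[g]$. The forms $y_j^{p-1}dy_j$ contribute the pairs $(0,c)$ with $c\in E^{(g)}\cap\ker\pi$. If $g=0$, the $\eta_i$ contribute the pairs $(\lambda^p\eta_i(0),\lambda\eta_i(0))$. The sums of these pairs make up $Z_g$, since $\pi(E^{(g)})=0$ for $g\ne0$.
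\end{proof}

\subsection{The datum of a grading}

Let $\Theta\subset\Omega^1$ be the $F$-span of the closed forms
$$\theta_{ik}=dz_{i,k+1}+z_{ik}^{p-1}dz_{ik},\qquad 0\le k\le n_i-2.$$

\begin{lemma}\label{lTheta}
\leavevmode
\begin{enumerate}
\item $W$ is the annihilator of $\Theta$ in $\Der O$, and $\Theta$ is the space of all closed $1$-forms that annihilate $W$.
\item $\kappa$ maps $\Theta$ bijectively onto $E'$, and $\theta(0)=\varphi(\kappa\theta)$ for $\theta\in\Theta$.
\item $\Omega_W=\Omega/(\Theta\wedge\Omega)$, and each closed form in $\Omega_W$ lifts to a closed form in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_iz_{i,k+1}=-z_{ik}^{p-1}\partial_iz_{ik}$, so $\Theta$ annihilates $W$. The $\theta_{ik}$ and the $dx_i$ form an $O$-basis of $\Omega^1$. Hence $W$ and $O\Theta$ are each other's annihilators, and $\Omega_W=\Omega/(\Theta\wedge\Omega)$. If $\sum f_{ik}\theta_{ik}$ is closed, then contracting $\sum df_{ik}\wedge\theta_{ik}=0$ with $D\in W$ gives $D(f_{ik})=0$, so the $f_{ik}$ are constant. Part (2) holds because $\kappa\theta_{ik}=e_{ik}$ and $\theta_{ik}(0)=e_{i,k+1}$. Finally, by the K\"unneth formula, the cohomology algebra of $\Omega_W$ is generated by the classes of $x_i^{(p^{n_i}-1)}dx_i$. These forms lift to the closed forms $-z^{p-1}dz$ with $z=z_{i,n_i-1}$.
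\end{proof}

Fix an admissible grading. In types $S$ and $H$, a \emph{representative} is a homogeneous exact form $\alpha\in\Omega$ whose image in $\Omega_W$ lies in $F^\times\omega$. In type $K$, it is a homogeneous form $\alpha\in\Omega^1$ whose image lies in $O^\times\omega$.

\begin{lemma}\label{lDatum}
The frame of an admissible grading is a datum of type $W(m;\un)$. As $\alpha$ runs over the representatives, $(\deg\alpha,\alpha(0))$ in types $S,H$, and $(\deg\alpha,j(\alpha))$ in type $K$, runs over all members of exactly one class.
\end{lemma}

\begin{proof}
By Lemma \ref{lTheta}(1), $\Theta$ is graded. Lemma \ref{lJet}(4) gives $\kappa(\Theta_g)\subset E'_g$. Equality holds because $\kappa(\Theta)=E'$ and the sum of the $E^{(g)}$ is direct. The first claim now follows from Lemmas \ref{lJet}(4) and \ref{lTheta}(2). We also see that the values of $\Theta_g$ make up $T_g$.

In types $S$ and $H$, the form $\omega$ is exact and homogeneous, say of degree $g_0$. Lifting a homogeneous primitive and applying $d$ gives a representative. After scaling, two representatives differ by a form $d\beta$ with $\beta$ closed in $\Omega_W$. By Lemma \ref{lTheta}(3), the forms of this kind of degree $g_0$ make up $(\Theta\wedge d\Omega^{k-2})_{g_0}$. By Lemma \ref{lJet}(1), their values make up $I_{g_0}$.

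In type $K$, the graded module $O\omega$ has a homogeneous generator, since $O$ is local. So a representative $\alpha$ exists. Its jet has the required image because $d\omega_K=2\omega_H$. All representatives are obtained by multiplying $\alpha$ by a homogeneous unit and adding an element of $O\Theta$ of the resulting degree. By Lemma \ref{lJet}(1), on jets these are exactly the two operations of Definition \ref{dData}.
\end{proof}

We write $\delta(\Gamma)$ for the datum thus attached to an admissible grading $\Gamma$.

\subsection{Conjugacy of homogeneous forms}

Let $\Gamma$ be any $G$-grading on $O$. A \emph{structure} for $\Gamma$ is a pair $(\Sigma,\alpha)$ of the following kind.
\begin{itemize}
\item $\Sigma$ is a graded space of closed $1$-forms with the properties stated for $\Theta$ in Lemma \ref{lTheta}(2).
\item In types $S,H$, $\alpha$ is a homogeneous exact $k$-form whose value maps into $F^\times w_X$.
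\item In type $K$, $\alpha$ is a homogeneous $1$-form whose jet maps into $(F^\times\times V)\cdot(v_m,2w_H)$.
\end{itemize}
In type $W$ there is no $\alpha$. Put $\Omega_\Sigma=\Omega/(\Sigma\wedge\Omega)$, and let $W_\Sigma\subset\Der O$ be the annihilator of $\Sigma$. The values of a basis of $\Sigma$ form a basis of $\varphi(E')$. Therefore $W_\Sigma$ and $\Omega^1_\Sigma$ are dual free $O$-modules of rank $m$, and $\Omega_\Sigma/\m\Omega_\Sigma=\Lambda V$.

\begin{proposition}\label{pRig}
Let $(\Sigma,\alpha)$ and $(\Sigma',\alpha')$ be structures for $\Gamma$ such that $\alpha$ and $\alpha'$ have the same degree $g_0$ and the same jet. Then there is a graded automorphism $\psi$ of $O$, acting trivially on $E$, such that $\psi\Sigma=\Sigma'$ and the images of $\psi\alpha$ and $\alpha'$ in $\Omega_{\Sigma'}$ are equal (up to a unit of $O$ in type $K$).
\end{proposition}

\begin{proof}
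We use the following principle. Suppose a smooth algebraic group acts on an affine space, and at every point the tangent map of the orbit map is surjective. Then all orbit maps are smooth. So the stabilizers are smooth and the orbits are open, and by irreducibility there is only one orbit.

Let $U$ be the group of graded automorphisms of $O$ that induce the identity on $O/J^2$. Its elements are obtained by adding to each generator $u_i,y_j$ an arbitrary element of $J^2$ of the same degree. So $U$ is an affine space as a variety, and $\Lie U=(J^2\Der O)_0$. It acts trivially on $E$. Hence it preserves degrees, jets and $\kappa$.

\smallskip
\emph{Step 1: the space $\Sigma$.} As in Lemma \ref{lDatum}, we have $\kappa(\Sigma_g)=E'_g=\kappa(\Sigma'_g)$. So $\Sigma$ and $\Sigma'$ have bases $(\theta_i)$ and $(\theta'_i)$ with the same degrees $g_i$, the same values and the same images under $\kappa$. By Lemma \ref{lJet}(3), the tuples of closed forms sharing these invariants form the affine space $\prod_i(\theta_i+d(J^2)_{g_i})$. The group $U$ acts on it.

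Let $(\beta_i)$ be a point of this space. The $\beta_i$ are part of a homogeneous $O$-basis of $\Omega^1$. So there are derivations $Y_i$ of degree $-g_i$ with $\beta_i(Y_l)=\delta_{il}$. Given $f_i\in(J^2)_{g_i}$, the derivation $D=\sum f_iY_i$ lies in $\Lie U$, and $D\beta_i=d(\beta_i(D))=df_i$. The principle applies.

We may therefore assume $\theta_i=\theta'_i$ for all $i$. The stabilizer $U'$ of this tuple is smooth. For $D\in\Lie U$ we have $\theta_i(D)\in J^2$, so $d(\theta_i(D))=0$ only if $\theta_i(D)=0$. Hence $\Lie U'=(J^2W_\Sigma)_0$.

\smallskip
\emph{Step 2: types $S$ and $H$.} Consider the images in $\Omega_\Sigma$ of the exact forms of degree $g_0$ with value $\alpha(0)$. By Lemma \ref{lJet}(3), they form the affine space $\alpha+d(J^2\Omega_\Sigma^{k-1})_{g_0}$. It contains the image of $\alpha'$, and $U'$ acts on it.

For a point $\beta$ of this space, contraction $D\mapsto\iota_D\beta$ is an $O$-linear map $W_\Sigma\to\Omega^{k-1}_\Sigma$ of degree $g_0$. It is bijective modulo $\m$, hence bijective. So it maps $\Lie U'$ onto $(J^2\Omega_\Sigma^{k-1})_{g_0}$. Since $D\beta=d\iota_D\beta$, the principle applies again.

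\smallskip
\emph{Step 3: type $K$.} Consider the images in $\Omega_\Sigma$ of the $1$-forms of degree $g_0$ with jet $j(\alpha)$. By Lemma \ref{lJet}(2), they form the affine space $\alpha+(J^2\Omega^1_\Sigma)_{g_0}+d(J^2)_{g_0}$. The smooth group $(1+(J^2)_0)\rtimes U'$ acts on it. At a point $\beta$, the tangent map is
$$(f,D)\mapsto d(\beta(D))+\iota_Dd\beta+f\beta.$$
The map $(f,D)\mapsto(\beta(D),\,\iota_Dd\beta+f\beta)$ from $O\oplus W_\Sigma$ to $O\oplus\Omega^1_\Sigma$ is $O$-linear of degree $g_0$. It is bijective modulo $\m$, because $(d\beta)(0)$ is nondegenerate on the kernel of $\beta(0)$. So it is bijective, and the tangent map is onto. The principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tM}]
By Corollary \ref{cAdm}, we must classify admissible gradings up to $\NN(F)$. An element of $\NN(F)$ preserves $\Theta$. So its action on $E$ preserves $E'$ and commutes with $\varphi$. It also carries representatives to representatives. Thus conjugate gradings have isomorphic data.

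Conversely, let $\tau$ be an isomorphism $\delta(\Gamma)\to\delta(\Gamma')$. By Lemma \ref{lFrame}, it lifts to a graded isomorphism $\psi_1:(O,\Gamma)\to(O,\Gamma')$. Let $\alpha$ be a representative for $\Gamma$. By Lemma \ref{lDatum}, some representative $\alpha'$ for $\Gamma'$ has the same degree and jet as $\psi_1\alpha$. Then $(\psi_1\Theta,\psi_1\alpha)$ and $(\Theta,\alpha')$ are structures for $\Gamma'$. Let $\psi$ be given by Proposition \ref{pRig}. The automorphism $\psi\psi_1$ preserves $\Theta$, so it normalizes $W$. It multiplies $\omega$ by a scalar in types $S,H$ and by a unit in type $K$. Hence it lies in $\NN(F)$, and it carries $\Gamma$ to $\Gamma'$.

It remains to realize a given datum $\delta$. By Lemma \ref{lFrame}, there is a grading $\Gamma$ on $O$ with the frame of $\delta$. For each $c$ in a basis of each $E'_g$, Lemma \ref{lJet}(4) gives a closed form $\theta$ of degree $g$ with $\kappa\theta=c$ and $\theta(0)=\varphi(c)$. Let $\Sigma$ be the span of these forms. Lemma \ref{lJet}(1) gives a homogeneous form $\alpha$, exact in types $S,H$, which realizes a member of the class of $\delta$. Then $(\Sigma,\alpha)$ is a structure for $\Gamma$, and hence also for the trivial grading.

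For the trivial grading, $I_0$ is the whole kernel of the projection to $\Lambda^kV$ or to $V\times\Lambda^2V$, so there is only one class. By Lemma \ref{lDatum}, some representative $\alpha'$ for the trivial grading has the same jet as $\alpha$. Apply Proposition \ref{pRig}, for the trivial grading, to $(\Sigma,\alpha)$ and $(\Theta,\alpha')$. The resulting $\psi$ acts trivially on $E$. In the grading $\psi(\Gamma)$, the space $\Theta=\psi\Sigma$ is graded and $\psi\alpha$ is homogeneous. So this grading is admissible, $\psi\alpha$ is a representative, and $\delta(\psi(\Gamma))=\delta$.
\end{proof}

\section{Restricted algebras and standard gradings}\label{sE}

\subsection{Restricted Hamiltonian and contact algebras}

If $\un=\uo$, then $E'=0$, $E=V$ and $I_{g_0}=0$. A datum can then be specified on any space of dimension $m$ and moved to $E$ by a choice of symplectic basis.

\begin{lemma}\label{lWitt}
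Fix a space $Q$ of dimension $q$, an element $b_Q\in\Lambda^2Q$ of rank $2\epsilon$, and $\gamma_0\in G/P$. Consider triples $(Y,b,\rho)$, where $Y$ is a $G/P$-graded space of dimension $2r$, the element $b\in(\Lambda^2Y)_{\gamma_0}$ is nondegenerate, and $\rho:Y\to Q$ is a surjection that kills $Y_\gamma$ for $\gamma\ne0$ and sends $b$ to $b_Q$.

Such a triple is determined up to isomorphism by $\mu(\gamma)=\dim Y_\gamma$. It exists if and only if $\mu$ satisfies condition \textup{(4)} of Theorem \ref{tR} and either $\gamma_0\ne0$, $\epsilon=0$, $\mu(0)\ge q$, or $\gamma_0=0$, $\mu(0)\ge2(q-\epsilon)$.
\end{lemma}

\begin{proof}
Regard $b$ as a symplectic form on $Y^*$ pairing $Y_\gamma^*$ with $Y^*_{\gamma_0-\gamma}$. The pairs $(Y,b)$ are classified by the functions $\mu$ satisfying (4). The map $\rho$ amounts to an isometric embedding $(Q^*,b_Q)\to Y_0^*$.

If $\gamma_0\ne0$, then $Y^*_0$ is isotropic, and each of its linear automorphisms extends to a graded isometry of $Y^*$. If $\gamma_0=0$, then $Y_0^*$ is symplectic. An embedding then exists exactly when $\mu(0)\ge2\epsilon+2(q-2\epsilon)$, and it is unique up to isometry by Witt's theorem.
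\end{proof}

\begin{proof}[Proof of Theorem \ref{tR}]
In type $H$, put $\mu(\gamma)=\dim E_\gamma$ and $\ell=F\pi(b)\subset[g_0]\wedge P_F$. The element $\pi(b)$ has rank $2\dim\ell$, and $b$ matters only up to a scalar. So the claim follows from Theorem \ref{tM} and Lemma \ref{lWitt}, with $Y=E$ and $Q=P_F$.

In type $K$, put $\gamma_0=\bar g_0$, $\ell=F\pi(a)$, $Y=E/Fa$ and $\mu(\gamma)=\dim Y_\gamma$. These depend only on the class, and $\ell=0$ if $\gamma_0\neq0$. Put $Q=P_F/\ell$. Then $b$ and $\pi$ induce a triple as in Lemma \ref{lWitt}, with $b_Q=0$. We show that the datum can be rebuilt from $\ell$ and this triple.

Using the first operation, make $g_0$ a fixed representative of $\gamma_0$, with $g_0=0$ if $\gamma_0=0$. Then $\pi(b)=0$. We next find a homogeneous $t\in E^*$ with $t(a)=1$ and $\iota_tb=0$.

If $\ell=0$, take $t$ in the one-dimensional radical of $b$. If $\ell\ne0$, fix $a_0\in\ell$ and $t_0\in P_F^*$ with $t_0(a_0)=1$, depending only on $\ell$, and identify $Q$ with $\ker t_0$. Rescale $(a,b)$ so that $\pi(a)=a_0$, and put $t=t_0\circ\pi$. Then $e=\iota_tb$ lies in $E_0\cap\ker\pi$, so $(1,e)\in A^0_0$. We may therefore replace $b$ by $b+e\wedge a$, and this gives $\iota_tb=0$.

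In both cases $E=Fa\oplus\ker t$, where $\ker t\cong Y$ and $b\in\Lambda^2\ker t$. The map $\pi$ agrees with $\rho$ on $\ker t$, and it sends $a$ to $0$ in the first case and to $a_0$ in the second. So $\ell$ and the triple determine the datum. The same formulas produce a datum from any triple. Lemma \ref{lWitt}, with $q=s-\dim\ell$ and $\epsilon=0$, finishes the proof.
\end{proof}

Let $G_s=\Z_p^s\times\Z^{r+1-s}$. Let $P$ be its torsion subgroup and $\varepsilon_1,\dots,\varepsilon_{r+1-s}$ the standard basis of its free part. We view $\mu$ as a multiset made of $r$ pairs, and define two kinds of $G_s$-gradings.
\begin{itemize}
\item[(I)] $0\le s\le r$, $\ell=0$, and $g_0$ (or $\gamma_0$) is $\varepsilon_{r+1-s}$. The multiset $\mu$ consists of $s$ pairs $\{0,\gamma_0\}$ and the pairs $\{\varepsilon_j,\gamma_0-\varepsilon_j\}$ with $j\le r-s$.
\item[(II)] $s\le r+1$, $\ell\ne0$ and $\gamma_0=0$. The multiset $\mu$ consists of $s-1$ pairs $\{0,0\}$ and all the pairs $\{\varepsilon_j,-\varepsilon_j\}$.
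\end{itemize}

\begin{corollary}\label{cFine}
Up to equivalence, the fine gradings on $H(2r;\uo)^{(2)}$ and $K(2r+1;\uo)^{(1)}$ are those of kinds \textup{(I)} and \textup{(II)}, and $G_s$ is their universal group. There are $r+1$ classes of kind \textup{(I)}. For each $s$, the classes of kind \textup{(II)} correspond to the orbits of
\begin{itemize}
\item $\mathrm{GL}_{s-1}(\mathbb F_p)$ on $\mathbb P^{s-2}(F)$ in type $H$, where $2\le s\le r+1$;
\item $\mathrm{GL}_{s}(\mathbb F_p)$ on $\mathbb P^{s-1}(F)$ in type $K$, where $1\le s\le r+1$.
\end{itemize}
\end{corollary}

\begin{proof}
A homomorphism of grading groups which is injective on $P$ leaves $J$ unchanged. So it carries the quadruple of a grading to the quadruple of the induced grading. By Theorem \ref{tR}, every grading is therefore isomorphic to one induced from a listed grading, of kind (I) if $\ell=0$ and of kind (II) otherwise.

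The support of a listed grading on $O$ generates $G_s$. So does its support on $L$: the quotient of $G_s$ by the subgroup it generates grades $L$ trivially, and hence grades $O$ trivially by Corollary \ref{cAdm}.

Now refine a listed $G_s$-grading, and let $G'$ be the universal group of the refinement. The refinement is induced, up to isomorphism, from a listed $G_{s'}$-grading. This gives surjections $G_{s'}\to G'\to G_s$. Comparing free ranks, we get $s'\le s$. On the other hand, every unit of $O$ has a homogeneous component which is a unit. So $\Z_p^{s'}$ maps onto $\Z_p^s$, and $s'\ge s$. Hence both surjections are isomorphisms. Thus the listed gradings are fine, with universal group $G_s$, and every fine grading is equivalent to one of them.

Two gradings by their universal groups are equivalent exactly when they become isomorphic after an isomorphism of the groups. So the classes of kind (II) are the orbits of $\mathrm{GL}_s(\mathbb F_p)$ on the pairs $(g_0,\ell)$ in type $H$, and on the lines $\ell$ in type $K$. In type $H$ we have $0\ne g_0\in P$, and $[g_0]\wedge P_F\cong P_F/F[g_0]$.
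\end{proof}

For $H(2;\uo)^{(2)}$ this gives three fine gradings, as in \cite{BK}. For the related question of conjugacy of tori in the restricted algebras, where type $K$ is already known to behave differently from the other types, see \cite[Section 7.5]{St} and \cite{BFS}.

\subsection{Standard and nonstandard gradings}

We return to arbitrary $X(m;\un)$.

\begin{corollary}\label{cStd}
A $G$-grading on $L$ is isomorphic to a standard one if and only if, in its datum, $P=0$ and the domain of every power $\varphi^k$ is a graded subspace of $E$. This holds for all $G$-gradings on $L$ if and only if $G$ has no element of order $p$.
\end{corollary}

\begin{proof}
A standard grading satisfies both conditions, since all $z_{ik}$ are homogeneous. Conversely, assume the conditions. As $P=0$, the space $I_{g_0}$ is the whole degree $g_0$ part of the kernel of the projection to $\Lambda^kV$ or to $V\times\Lambda^2V$. So the frame admits only one class.

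The image of the domain of $\varphi^k$ in $V$ is the graded subspace $V^k=\Span\{v_i\mid n_i>k\}$. We claim that $V$ has a homogeneous basis $(v'_i)$ with $V^k=\Span\{v'_i\mid n_i>k\}$ for all $k$. In type $H$ we also require $w_H=\sum_{i\le r} v'_i\wedge v'_{i'}$. In type $K$ we require $v'_m=v_m$ and the same equality modulo $v_m$.

The claim is clear in types $W$ and $S$. In type $H$ we use the Gram--Schmidt argument of \cite{McG}, for the homogeneous symplectic form on $V$ determined by $w_H$. Take a homogeneous $v\ne0$ in the smallest nonzero $V^k$. Take a homogeneous $w$ with $\langle v,w\rangle=1$ in the smallest $V^l$ not orthogonal to $v$. The projection $x\mapsto x-\langle x,w\rangle v+\langle x,v\rangle w$ onto $\{v,w\}^\perp$ preserves the grading and the flag. Induction gives a homogeneous symplectic basis adapted to the flag. The positions of its pairs in the flag are determined by the ranks of the form on the products $V^k\times V^l$, so it can be numbered as required. In type $K$, apply this argument to $V/Fv_m$ and lift the basis.

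Lift each $v'_i$ to a homogeneous $e'_i$ in the domain of $\varphi^{n_i-1}$. By Definition \ref{dData}, the vectors $\varphi^k(e'_i)$ are homogeneous, of degree $p^k\deg v'_i$. The linear map $e_{ik}\mapsto\varphi^k(e'_i)$ is block triangular with respect to $k$, with invertible diagonal blocks. It preserves $E'$ and commutes with $\varphi$. It is thus an isomorphism from the datum of the standard grading with $g_i=\deg v'_i$ to the given datum. Theorem \ref{tM} gives the first assertion.

Suppose $G$ has no element of order $p$. Then $P=0$, and each nonzero $E^{(g)}$ is a single homogeneous component. So $E'$ is graded, and $\varphi$ takes distinct components into distinct components. By induction, the domains of all $\varphi^k$ are graded.

Suppose instead that $h\in G$ has order $p$. Put $P=\langle h\rangle$ and $E=E_0$. Let $\pi(e_{1k})=[h]$ for all $k$, and $\pi(e_{ik})=0$ for $i>1$. This is a datum of type $W(m;\un)$. Since $\Lambda^2P_F=0$, it admits a class with $g_0=0$ in each of the other types. The corresponding grading has $P\ne0$, so it is not isomorphic to a standard one.
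\end{proof}

\begin{example}\label{eWild}
Let $G=\Z_p^2$, and fix distinct nonzero $g_1,\dots,g_5\in G$. Let $Y$ be a finite-dimensional space spanned by five subspaces $Y_1,\dots,Y_5$. Put $E_{g_i}=Y_i$, and let $E'$ be the kernel of $\bigoplus_iE_{g_i}\to Y$. Let $\varphi$ be a semilinear bijection from $E'$ onto a further space $E_0$. With $P=0$, the space $E=E_0\oplus\bigoplus_iE_{g_i}$ is a datum of type $W(m;\un)$, where $m=\sum\dim Y_i$ and $\un=(2,\dots,2,1,\dots,1)$ has $\dim E'$ entries equal to $2$.

An isomorphism of two such data is the same as a graded isomorphism of the spaces $\bigoplus_iE_{g_i}$ that respects $E'$, since its action on $E_0$ is then determined by $\varphi$. This is the same as an isomorphism of the systems $(Y;Y_1,\dots,Y_5)$. So the classification of $\Z_p^2$-gradings on Witt algebras contains the five subspace problem, and with it the problem of pairs of matrices.
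\end{example}

\end{document}
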